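\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, fullpage, tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introreduction}{Theorem~\ref{thm:reduction}}
\newtheorem*{introwidth}{Theorem~\ref{thm:width}}
\newtheorem*{introdepth}{Theorem~\ref{thm:depth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\R{\mathcal{R}}
\def\LE{\textup{\textsc{\#LE}}}
\def\SP{\mathsf{\#P}}
\def\W{\mathsf{W}}
\def\FPT{\mathsf{FPT}}
\def\tail{\mathsf{tail}}
\def\head{\mathsf{head}}
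\def\test{\mathsf{test}}
\def\pour{\mathsf{pour}}
\def\share{\mathsf{split}}
\DeclareMathOperator{\val}{val}

\title{Spinal graphs, planar lattices, and counting\\ linear extensions in bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear extensions of a poset with $n$ elements and width $w$ can be counted in time $n^{w+O(1)}$. We answer a question of Eiben, Ganian, Kangas, and Ordyniak by proving that this problem is $\#\W[1]$-hard, and $\W[t]$-hard for every $t$, when parameterized by $w$. Under the Exponential Time Hypothesis it cannot be solved in time $f(w)\,n^{o(w)}$. These bounds hold already for planar lattices, for which we also show that the problem is $\SP$-complete.

The proof uses a congruence for the number of linear extensions of a subdivided graph. With the same congruence we answer a second question of these authors: the problem is $\#\W[1]$-hard when parameterized by the treedepth of the cover graph, even for posets of height at most five.
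\end{abstract}

\maketitle

\section{Introduction}

\subsection{A motivating question of Eiben, Ganian, Kangas, and Ordyniak}
In the concluding section of \cite{EGKO}, Eiben, Ganian, Kangas, and Ordyniak ask for the parameterized complexity of counting the linear extensions of a poset when the parameter is its \emph{width}, the size of its largest antichain. We write $e(P)$ for the number of linear extensions of a finite poset $P$, and $\LE$ for the problem of computing this number.

Brightwell and Winkler \cite{BW} proved that $\LE$ is $\SP$-complete. On the other hand, by Dilworth's theorem a poset with $n$ elements and width $w$ has at most $(n+1)^w$ order ideals, so the classical recursion over order ideals computes $e(P)$ in time $n^{w+O(1)}$. The question is whether $w$ can be taken out of the exponent, that is, whether $\LE$ is \emph{fixed-parameter tractable}: solvable in time $f(w)\,n^{O(1)}$ for some computable function $f$.

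Two earlier results come closest. The main hardness theorem of \cite{EGKO} says that, unless $\FPT=\W[1]$, the problem is not fixed-parameter tractable in the treewidth of the cover graph. Dittmer and Pak \cite{DP} show that it remains $\SP$-complete for posets of dimension two. Neither reduction controls the width.

We show that the classical recursion is optimal up to a constant factor in the exponent, assuming the Exponential Time Hypothesis (ETH). This is so even for \emph{planar lattices}, the posets with a least and a greatest element whose Hasse diagram has an upward drawing without crossings. Such a poset is a lattice of dimension at most two \cite{BFR,KR}. All reductions in this article are deterministic Turing reductions.

\subsection{Column-convex matrices and spinal graphs}
We use two definitions from Gonz\'alez D'Le\'on, Hanusa, Morales, and Yip \cite{GHMY}. A $\{0,1\}$-matrix whose ones are consecutive in each column can be read as an acyclic graph with a Hamiltonian path, which they call a \emph{spinal graph}, and the passage between the two preserves the integer lattice. They use this to recognize polytopes defined by such matrices as flow polytopes.

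In Section~\ref{sec:congruence} we describe in the same terms the poset obtained by subdividing the edges of a spinal graph. On the matrix side, $e(P)$ is a weighted sum of the coefficients of a product of consecutive sums. For suitable subdivisions only one coefficient survives modulo a prime $p$. On the graph side this coefficient no longer refers to the Hamiltonian path, and it can be computed from any spanning tree (Theorem~\ref{thm:congruence}). We are therefore free to use one tree to keep the width small and a different tree to carry out a computation.

\subsection{Planar lattices of bounded width}
In Section~\ref{sec:circuits} we take the graph to be a grid, and we show that its subdivisions evaluate arbitrary circuits built from a simple family of linear operators. In Section~\ref{sec:width} we use these circuits to count the solutions of constraint satisfaction problems.

\begin{introreduction}
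Counting the solutions of a binary constraint system, given with a path decomposition whose bags have at most $b$ variables, reduces in polynomial time to $\LE$ on planar lattices of width at most $b+3$.
\end{introreduction}

Proposition~\ref{prop:converse} gives a reduction in the other direction, so the two problems are equivalent, with an additive change in the parameter. Our main result follows.

\begin{introwidth}
The problem $\LE$ on planar lattices is $\SP$-complete. Parameterized by the width $w$, it is $\#\W[1]$-hard and $\W[t]$-hard for every $t$. Unless ETH fails, it cannot be solved in time $f(w)\,n^{o(w)}$ for any computable function $f$.
\end{introwidth}

The first statement strengthens the theorem of Dittmer and Pak for dimension two, and its proof needs no computer calculation. We know of no earlier lower bound for planar lattices or for the width parameter. Corollary~\ref{cor:flow} transfers these bounds to volumes of flow polytopes.

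Several ingredients of the proof have a history. Counting linear extensions modulo many primes is the method of Brightwell and Winkler \cite{BW}. Dittmer and Pak \cite{DP} combine it with a simulation of circuits, and circuits also underlie the recent work of Liu and Meng \cite{LM} on counting in ordered graphs. Polynomial interpolation is a standard tool in counting complexity; Arenas, Schild, and Subercaseaux \cite{ASS} apply it to several problems on orderings. The polynomial that we attach to a graph is the one studied by Alon and Tarsi \cite{AT}, and its surviving coefficient is a form of the graph permanent of Crump, DeVos, and Yeats \cite{CDY}.

\subsection{Posets of bounded treedepth}
When the cover graph has bounded treewidth, $\LE$ can be solved in polynomial time, with an exponent that grows with the treewidth \cite{KHNK}. The authors of \cite{EGKO} also ask whether the problem becomes fixed-parameter tractable under the stronger restriction of bounded treedepth, possibly combined with bounded height. In Section~\ref{sec:depth} we answer this by applying our congruence to a different graph.

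\begin{introdepth}
Parameterized by the treedepth of the cover graph, $\LE$ is $\#\W[1]$-hard on posets of height at most five.
\end{introdepth}

Section~\ref{sec:further} collects some questions that remain open.

\section{Column-convex matrices and subdivided graphs}\label{sec:congruence}

\subsection{An exact formula}
We write $[N]=\{1,\dots,N\}$, and $[y^\alpha]F$ for the coefficient of the monomial $y^\alpha$ in a polynomial $F$. The first definition is that of \cite[Section 2]{GHMY}, except that we number the vertices from $0$ and keep a column for every edge.

\begin{definition}
A directed graph $G$ on $\{0,\dots,N\}$ is \emph{spinal} if each edge points from a smaller vertex to a larger one and $(i-1,i)$ is an edge for each $i\in[N]$. The path $0\to1\to\dots\to N$ is its \emph{spine}. The \emph{associated matrix} $M$ has rows indexed by $[N]$ and columns indexed by the edges, with $M_{i,f}=1$ if $\tail(f)<i\le\head(f)$ and $M_{i,f}=0$ otherwise.
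\end{definition}

\begin{definition}
Let $G$ be a directed acyclic graph on $\{0,\dots,N\}$, with a label $c_f\in\NN$ on each edge $f$. Order the vertices by reachability.
\begin{enumerate}
\item[(a)] The poset $P(G,c)$ is obtained by inserting, for each edge $f$, a chain of $c_f$ new elements above $\tail(f)$ and below $\head(f)$.
\item[(b)] The poset $\widetilde P(G,c)$ is obtained by inserting antichains instead of chains.
\item[(c)] The \emph{polynomial} of $(G,c)$ is $F_{G,c}=\prod_f\big(t_{\head(f)}-t_{\tail(f)}\big)^{c_f}$.
\end{enumerate}
\end{definition}

Permuting the new elements of each edge acts freely on the linear extensions of $\widetilde P(G,c)$, and each orbit contains exactly one linear extension of $P(G,c)$. Hence
\begin{equation}\label{eq:chains}
e(\widetilde P(G,c))=e(P(G,c))\prod_f c_f!\,.
\end{equation}

When $G$ is spinal, the variables $y_i=t_i-t_{i-1}$ turn $F_{G,c}$ into a product of consecutive sums, one for each column of the associated matrix:
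\begin{equation}\label{eq:columns}
F_{G,c}=\prod_f\Big(\sum_{i\in[N]}M_{i,f}\,y_i\Big)^{c_f}.
\end{equation}

\begin{proposition}\label{prop:exact}
For a spinal graph $G$ we have
\[
e(\widetilde P(G,c))=\sum_{\alpha\in\NN^N}\alpha_1!\cdots\alpha_N!\;[y^\alpha]F_{G,c}.
\]
\end{proposition}

\begin{proof}
Every linear extension lists the vertices in the order $0,\dots,N$. Call the space between $i-1$ and $i$ the $i$-th gap. A new element of the edge $f$ may be placed in the $i$-th gap exactly when $M_{i,f}=1$. By Equation~\eqref{eq:columns}, there are $[y^\alpha]F_{G,c}$ placements with $\alpha_i$ elements in the $i$-th gap for all $i$. Two new elements can be comparable only through a vertex lying between them, so the elements in one gap may be ordered arbitrarily.
\end{proof}

\subsection{A key congruence}
Let $T$ be any tree on the vertex set $\{0,\dots,N\}$, with its edges oriented arbitrarily. The $N$ differences $t_u-t_v$ along these edges are the \emph{tree coordinates} of $T$. Every difference of two variables is a signed sum of tree coordinates, so any two systems of tree coordinates are related by an integer matrix with an integer inverse.

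The next lemma is the power sum computation behind the Chevalley--Warning theorem. Compare the invariance of the graph permanent in \cite{CDY}.

\begin{lemma}\label{lem:tree}
Let $p$ be a prime, and let $F$ be a homogeneous polynomial of degree $(p-1)N$ over $\FF_p$ in the differences $t_u-t_v$. Write $F$ in the tree coordinates $z_1,\dots,z_N$ of $T$. Then
\[
\langle F\rangle:=[z_1^{p-1}\cdots z_N^{p-1}]\,F
\]
does not depend on $T$.
\end{lemma}

\begin{proof}
The sum $\sum_{z\in\FF_p}z^a$ equals $-1$ if $a$ is a positive multiple of $p-1$, and $0$ for every other $a\ge0$. The only monomial of degree $(p-1)N$ in which every exponent is a positive multiple of $p-1$ is $z_1^{p-1}\cdots z_N^{p-1}$. Therefore
\[
(-1)^N\langle F\rangle=\sum_{z\in\FF_p^N}F=\sum_{t_1,\dots,t_N\in\FF_p}F(0,t_1,\dots,t_N),
\]
and the last expression does not involve $T$.
\end{proof}

\begin{theorem}\label{thm:congruence}
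Let $G$ be a directed acyclic graph on $N+1$ vertices with $e(G)$ topological orders, and let $p$ be a prime. If $\sum_f c_f=(p-1)N$, then
\[
e(\widetilde P(G,c))\equiv(-1)^N\,e(G)\,\langle F_{G,c}\rangle\pmod p.
\]
\end{theorem}

\begin{proof}
Suppose first that $G$ is spinal, so that $e(G)=1$. In Proposition~\ref{prop:exact}, every term with some $\alpha_i\ge p$ vanishes modulo $p$. Since $F_{G,c}$ is homogeneous of degree $(p-1)N$, only $\alpha=(p-1,\dots,p-1)$ remains. The $y_i$ are the tree coordinates of the spine, and $(p-1)!\equiv-1$, so this term is $(-1)^N\langle F_{G,c}\rangle$.

In general, sort the linear extensions by the topological order that they induce on $G$. Prescribing this order amounts to adding a spine whose edges have label $0$, which does not change the polynomial. By Lemma~\ref{lem:tree}, all topological orders contribute the same residue.
\end{proof}

\begin{example}
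Let $G$ have edges $(0,1)$, $(1,2)$, $(0,2)$ with labels $2$, $1$, $1$. Then $F_{G,c}=y_1^2y_2(y_1+y_2)$, so $e(\widetilde P(G,c))=3!\,1!+2!\,2!=10$ and $e(P(G,c))=5$. For $p=3$, the spine gives $\langle F_{G,c}\rangle=1$. In the tree coordinates $z_1=t_2-t_1$ and $z_2=t_2-t_0$ we have $F_{G,c}=(z_2-z_1)^2z_1z_2$, and the coefficient of $z_1^2z_2^2$ is $-2\equiv1$.
\end{example}

\section{Circuits on boustrophedon graphs}\label{sec:circuits}

\subsection{Boustrophedon graphs}

\begin{definition}
The \emph{boustrophedon graph} $\Gamma(k,L)$ is the grid with vertices $(i,\ell)$ for $0\le i\le k$ and $0\le\ell\le L+1$. The edges joining $(i,\ell)$ to $(i,\ell+1)$ form \emph{wire} $i$, and the edges joining $(i-1,\ell)$ to $(i,\ell)$ are the \emph{rungs} of \emph{row} $\ell$. We list the vertices row by row, reading even rows from left to right and odd rows from right to left, and we direct each edge toward its later endpoint.
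\end{definition}

Consecutive vertices in this list are adjacent, so $\Gamma(k,L)$ is spinal. It has a second spanning tree, the \emph{comb}, which consists of all the wires and the rungs of row $L+1$. See Figure~\ref{fig:grid}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \l in {0,1,2,3} {\draw[gray] (0,\l)--(2,\l); \draw[gray] (5,\l)--(7,\l);}
\foreach \i in {0,1,2} {\draw[gray] (\i,0)--(\i,3);}
\draw[line width=1.8pt] (0,0)--(2,0)--(2,1)--(0,1)--(0,2)--(2,2)--(2,3)--(0,3);
\foreach \i in {5,6,7} {\draw[line width=1.8pt] (\i,0)--(\i,3);}
\draw[line width=1.8pt] (5,3)--(7,3);
\foreach \i in {0,1,2,5,6,7} {\foreach \l in {0,1,2,3} {\filldraw[fill=orange] (\i,\l) circle (2.5pt);}}
\end{tikzpicture}
\caption{The graph $\Gamma(2,2)$ with its spine (left) and its comb (right).}
\label{fig:grid}
\end{figure}

\begin{lemma}\label{lem:planar}
For any labels $c$, the poset $P(\Gamma(k,L),c)$ is a planar lattice of width at most $k+2$.
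\end{lemma}

\begin{proof}
The $k+1$ subdivided wires and the subdivided spine are chains. They cover the poset because every rung lies on the spine. The ends of the spine are the least and greatest elements.

Draw $(i,\ell)$ with abscissa $i$ and with ordinate its position on the spine. Draw the edges as straight segments, with the new elements placed along them. Every edge points upward. The wires lie on distinct vertical lines, which the rungs meet only at vertices, and distinct rungs occupy height intervals with disjoint interiors. Thus there are no crossings, and the Hasse diagram is a subgraph of this drawing.
\end{proof}

\subsection{Gates and circuits}
Fix integers $k,D\ge1$ and an odd prime $p>D$. Let $\R$ be the space of homogeneous polynomials of degree $D$ over $\FF_p$ in the differences of the variables $x_0,\dots,x_k$. For $i\ne j$, each $g\in\R$ has a unique expansion $g=\sum_{d=0}^D(x_i-x_j)^dg_d$ in which the $g_d$ do not involve $x_i$.

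\begin{definition}
For a function $\tau:\{0,\dots,D\}\to\FF_p$, the \emph{gate} $\Theta_{ij}[\tau]$ is the linear operator on $\R$ given by
\[
\Theta_{ij}[\tau]\,g=\sum_{d=0}^D\tau(d)\,(x_i-x_j)^dg_d .
\]
It is \emph{local} if $|i-j|=1$. A \emph{circuit} $C$ is a finite sequence of gates. Its \emph{value} $\val(C)\in\FF_p$ is found by applying the gates in order to $(x_1-x_0)^D$ and evaluating the result at $(x_0,x_1,\dots,x_k)=(0,1,\dots,1)$.
\end{definition}

Note that $\Theta_{ij}[\tau]\,\Theta_{ij}[\tau']=\Theta_{ij}[\tau\tau']$. A \emph{binomial gate} is a local gate whose function is
\[
\beta_m(d)=\prod_{h=1}^d\frac{m+h}{h}\qquad\text{for some }m\in\FF_p .
\]
If $m$ is represented by an integer in $\{0,\dots,p-1\}$, then $\beta_m(d)\equiv\binom{m+d}{m}$. These are the gates that a subdivided grid performs directly.

\begin{proposition}\label{prop:binomial}
Given a circuit $C$ of $L$ binomial gates, we can compute, in time polynomial in $p$, $k$, and $L$, labels $c$ on $\Gamma(k,L)$ and a nonzero $\kappa\in\FF_p$ such that
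\[
e\big(P(\Gamma(k,L),c)\big)\equiv\kappa\val(C)\pmod p .
\]
The poset has at most $p(k+1)(L+2)$ elements.
\end{proposition}

\begin{proof}
Let the $\ell$-th gate be $\Theta_{i_\ell j_\ell}[\beta_{m_\ell}]$, where $0\le m_\ell\le p-1$. Begin with the label $p-1$ on each edge of the comb and $0$ elsewhere, and make the following changes.
\begin{enumerate}
\item[(1)] Move $D$ units from the rung between wires $0$ and $1$ in row $L+1$ to the rung between the same wires in row $0$.
\item[(2)] For each $\ell\in[L]$, move $m_\ell$ units from the edge joining $(i_\ell,\ell)$ to $(i_\ell,\ell+1)$ to the rung between wires $i_\ell$ and $j_\ell$ in row $\ell$.
\end{enumerate}
All labels lie in $\{0,\dots,p-1\}$. Their sum is $(p-1)N$, where $N+1=(k+1)(L+2)$ is the number of vertices, so the poset has $pN+1$ elements. Let $F$ be the polynomial of the labeled graph. Since $\prod_f c_f!$ is invertible modulo $p$, by Equation~\eqref{eq:chains} and Theorem~\ref{thm:congruence} it suffices to show that $\langle F\rangle=\pm\val(C)$ with a known sign.

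Write $x_{i,\ell}$ for the variable of the vertex $(i,\ell)$. We compute $\langle F\rangle$ in the coordinates of the comb,
\[
z_{i,\ell}=x_{i,\ell}-x_{i,\ell+1}\quad(0\le i\le k,\ 0\le\ell\le L),\qquad s_i=x_{i,L+1}-x_{i-1,L+1}\quad(i\in[k]).
\]
The edges of the comb contribute a monomial to $F$. Hence, up to a sign read off from the directions of the edges, $\langle F\rangle$ is the coefficient of $s_1^D\prod_{\ell=1}^Lz_{i_\ell,\ell}^{m_\ell}$ in
\begin{equation}\label{eq:rungs}
(x_{1,0}-x_{0,0})^D\prod_{\ell=1}^L(x_{i_\ell,\ell}-x_{j_\ell,\ell})^{m_\ell}.
\end{equation}

We extract this coefficient one row at a time. The variables $z_{0,\ell},\dots,z_{k,\ell}$ occur only in the factors of \eqref{eq:rungs} that come from rows $0,\dots,\ell$. We claim that once the variables $z_{i,\ell'}$ with $\ell'\le\ell$ have been dealt with, these factors have become $g^{(\ell)}(x_{0,\ell+1},\dots,x_{k,\ell+1})$, where $g^{(\ell)}$ is the result of applying the first $\ell$ gates to $(x_1-x_0)^D$.

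For $\ell=0$ we only set each $z_{i,0}$ to zero, and the claim holds. For $\ell\ge1$, put $(i,j,m)=(i_\ell,j_\ell,m_\ell)$, and write $x_h$ for $x_{h,\ell+1}$ and $z$ for $z_{i,\ell}$. We must set $z_{h,\ell}=0$ for $h\ne i$ and take
\[
[z^m]\;(x_i+z-x_j)^m\,g^{(\ell-1)}(x_0,\dots,x_i+z,\dots,x_k).
\]
A term $(x_i-x_j)^dg_d$ in the expansion of $g^{(\ell-1)}$ contributes
\[
[z^m]\;(x_i-x_j+z)^{m+d}g_d=\binom{m+d}{m}(x_i-x_j)^dg_d .
\]
This is the action of $\Theta_{ij}[\beta_m]$, which proves the claim.

Finally, $g^{(L)}$ is homogeneous of degree $D$ in $s_1,\dots,s_k$. Its coefficient of $s_1^D$ is therefore its value at $s=(1,0,\dots,0)$, which is $\val(C)$.
\end{proof}

\subsection{From binomial gates to all gates}
We next show that every local gate is a degeneration of a product of binomial gates.

\begin{lemma}\label{lem:degenerate}
Given $\tau:\{0,\dots,D\}\to\FF_p$, there are explicit Laurent polynomials $\gamma,m_0,\dots,m_D\in\FF_p[\eta,\eta^{-1}]$ such that, for each $d\in\{0,\dots,D\}$,
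\[
\tau_\eta(d):=\gamma\prod_{r=0}^D\beta_{m_r}(d)
\]
is a polynomial in $\eta$ of degree at most $3D^2$ with constant term $\tau(d)$.
\end{lemma}

\begin{proof}
Let $\tilde\tau(d)=\tau(d)$ if $\tau(d)\ne0$, and let $\tilde\tau(d)=\eta$ otherwise. Set $\gamma=\tilde\tau(0)$ and $m_0=\eta^{-2}$, and for $h\in[D]$ set
\[
m_h=-h+\eta^2\,\frac{\tilde\tau(h)}{\tilde\tau(h-1)}\cdot\frac{h^{D+1}}{\prod_{r\in[D]\setminus\{h\}}(h-r)} .
\]
Each $m_h$ with $h\in[D]$ is a polynomial in $\eta$ of degree at most $3$ with constant term $-h$. For $h\in[D]$ we have
\[
\prod_{r=0}^D\frac{m_r+h}{h}=\frac{\tilde\tau(h)}{\tilde\tau(h-1)}\,\varphi_h,\qquad\text{where}\quad\varphi_h=(1+h\eta^2)\prod_{r\in[D]\setminus\{h\}}\frac{m_r+h}{h-r}.
\]
Here $\varphi_h$ is a polynomial of degree at most $3D-1$ with constant term $1$. The product over $h=1,\dots,d$ telescopes to give $\tau_\eta(d)=\tilde\tau(d)\,\varphi_1\cdots\varphi_d$, which has the stated properties.
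\end{proof}

For $\lambda\in\FF_p$, the gate with function $\tau(d)=\lambda^d$ (where $0^0=1$) is the substitution
\begin{equation}\label{eq:dilation}
x_i\longmapsto x_j+\lambda(x_i-x_j).
\end{equation}
These substitutions allow wires to cross, although the graph is planar.

\begin{lemma}\label{lem:swap}
Every gate is a product of at most $6k$ local gates.
\end{lemma}

\begin{proof}
The three maps
\[
(a,b)\mapsto(2b-a,\,b),\qquad(a,b)\mapsto(a,\,2b-a),\qquad(a,b)\mapsto\big(\tfrac{a+b}2,\,b\big)
\]
have the form \eqref{eq:dilation}, with $\lambda=-1$, $2$, and $\frac12$. Performed in this order, they send $(a,b)$ to $(b,a)$. So the operator that exchanges two adjacent variables is a product of three local gates. Any gate is the conjugate of a local gate by at most $k-1$ such exchanges, for a total of at most $6(k-1)+1$ local gates.
\end{proof}

\begin{theorem}\label{thm:circuit}
Let $C$ be a circuit with $S\ge1$ gates, and suppose that $p>18kD^2S+1$. Then $\val(C)$ can be computed in time polynomial in $p$ from $p-1$ numbers of the form $e(P(\Gamma(k,L),c))$.
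\end{theorem}

\begin{proof}
By Lemma~\ref{lem:swap}, we may replace $C$ by a circuit with at most $6kS$ local gates. Replace the function $\tau$ of each of these by $\tau_\eta$. The value of a circuit is linear in the function of each gate, so by Lemma~\ref{lem:degenerate} we obtain a polynomial $\Pi(\eta)$ of degree at most $18kD^2S<p-1$ with $\Pi(0)=\val(C)$. Consequently
\[
\val(C)=-\sum_{\eta\in\FF_p\setminus\{0\}}\Pi(\eta).
\]
For $\eta\ne0$, each operator $\Theta_{ij}[\tau_\eta]$ is a known scalar times a product of $D+1$ binomial gates. Thus $\Pi(\eta)$ is a known scalar times the value of a circuit with $L\le6kS(D+1)$ binomial gates, and Proposition~\ref{prop:binomial} applies.
\end{proof}

\section{Planar lattices of bounded width}\label{sec:width}

\subsection{Counter programs}
It is convenient to describe circuits in a language without polynomials.

\begin{definition}
A \emph{counter program} acts on $k$ nonnegative integer counters $(a_1,\dots,a_k)$, starting from $(D,0,\dots,0)$. It is a sequence of instructions of three kinds, where $i\ne j$.
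\begin{itemize}
\item $\test(i,A)$ rejects unless $a_i$ belongs to the set $A$.
\item $\pour(j,i)$ moves the entire content of counter $j$ to counter $i$.
\item $\share(i,j)$ chooses an amount in $\{0,\dots,a_i\}$ and moves it from counter $i$ to counter $j$. It may only be used at places where $a_j$ is certain to be $0$.
\end{itemize}
A \emph{run} is a sequence of choices for which no test rejects.
\end{definition}

\begin{lemma}\label{lem:program}
Let $p>D$ be an odd prime. A counter program with $I$ instructions can be converted into a circuit with at most $4I$ gates whose value is the number of runs modulo $p$.
\end{lemma}

\begin{proof}
Put $u_i=x_i-x_0$. The monomials $u^a=u_1^{a_1}\cdots u_k^{a_k}$ of degree $D$ form a basis of $\R$, and $\Theta_{i0}[\tau]$ multiplies $u^a$ by $\tau(a_i)$. We let $u^a$ stand for the state $a$, and we maintain the sum of the current states of all partial runs. The initial sum is $u_1^D=(x_1-x_0)^D$, and the final evaluation sets every $u_i$ equal to $1$.

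The instruction $\test(i,A)$ is the gate $\Theta_{i0}[\tau]$, where $\tau$ is the indicator function of $A$. The instruction $\pour(j,i)$ is the substitution $u_j\mapsto u_i$, which has the form \eqref{eq:dilation} with $\lambda=0$. For $\share(i,j)$, apply in turn the gate $\Theta_{i0}[d\mapsto2^d/d!]$, the substitution $u_i\mapsto(u_i+u_j)/2$, and the gates $\Theta_{i0}[d\mapsto d!]$ and $\Theta_{j0}[d\mapsto d!]$. In a monomial that does not involve $u_j$, this replaces $u_i^d$ by
\[
\frac1{d!}\sum_{h=0}^d\binom dh\,h!\,(d-h)!\;u_i^{d-h}u_j^h=\sum_{h=0}^du_i^{d-h}u_j^h,
\]
as required.
\end{proof}

\subsection{Binary constraint systems}

\begin{definition}
A \emph{binary constraint system} consists of $r$ variables, an explicitly listed domain $A_X$ for each variable $X$, and a relation $R_{XY}\subseteq A_X\times A_Y$ for some unordered pairs of variables. A \emph{solution} assigns to each variable a value in its domain so that all the relations hold. A \emph{path decomposition} is a sequence of sets of variables, called \emph{bags}, such that the bags containing any given variable form a nonempty interval, and each constrained pair lies in a common bag.
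\end{definition}

After renaming values, we may assume that the domains are pairwise disjoint subsets of $\{0,\dots,q-1\}$, where $q\ge2$ is bounded by the size of the input. We encode values by the familiar device of recording a number together with its square, as in Behrend's construction \cite{Beh}. Let
\[
K=(r+1)q,\qquad B=Kq^2,\qquad\sigma(v)=Kv^2+v ,
\]
so that $0\le\sigma(v)<B$. For a list of at most $r+1$ values we have $\sum v<K$, so the number $\sum\sigma(v)$ determines both $\sum v$ and $\sum v^2$. This has two consequences.
\begin{enumerate}
\item[(S1)] The sum $\sigma(v)+\sigma(v')$ determines the unordered pair $\{v,v'\}$.
\item[(S2)] If $\sigma(v_1)+\dots+\sigma(v_n)=n\,\sigma(v)$ with $n\le r$, then $\sum_i(v_i-v)^2=0$, so every $v_i$ equals $v$.
\end{enumerate}

\begin{theorem}\label{thm:reduction}
Counting the solutions of a binary constraint system, given with a path decomposition whose bags have at most $b$ variables, reduces in polynomial time to $\LE$ on planar lattices of width at most $b+3$.
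\end{theorem}

\begin{proof}
We may assume $b\le r$. We write a counter program with $k=b+1$ and $D=bB$. Counter $1$ is a reservoir. The program goes through the bags in order, and each variable of the current bag occupies one of the other counters, which holds the code of its value. Unoccupied counters are empty.
\begin{enumerate}
\item[(1)] When a variable $X$ first appears, pick an unoccupied counter $i\ne1$ and perform $\share(1,i)$ and $\test(i,\sigma(A_X))$. The reservoir holds at least $B$ at this point, so there is exactly one way to continue for each value of $X$.
\item[(2)] When two constrained variables $X$ and $Y$ first lie in a common bag, in counters $i$ and $j$, perform
\begin{gather*}
\pour(j,i),\qquad\test\big(i,\{\sigma(v)+\sigma(v')\mid(v,v')\in R_{XY}\}\big),\\
\share(i,j),\qquad\test(i,\sigma(A_X)),\qquad\test(j,\sigma(A_Y)).
\end{gather*}
By (S1) and the disjointness of the domains, the first test is passed exactly when the current values satisfy $R_{XY}$. In that case exactly one choice in the split passes the last two tests, and it restores both counters.
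\item[(3)] After the last bag containing $X$, pour its counter into the reservoir.
\end{enumerate}
The runs of this program are in bijection with the solutions, and it has $I=O(r^2)$ instructions.

Let $p>72kD^2I+1$ be a prime. By Lemma~\ref{lem:program} and Theorem~\ref{thm:circuit}, the number of solutions modulo $p$ can be found in time polynomial in $p$ from the numbers of linear extensions of posets $P(\Gamma(k,L),c)$. By Lemma~\ref{lem:planar}, these are planar lattices of width at most $k+2=b+3$.

There are at most $q^r$ solutions, so their number is determined by its residues modulo the first $\lceil r\log_2q\rceil+1$ such primes. By Chebyshev's estimate these primes are bounded by a polynomial in $q$ and $r$. The Chinese remainder theorem completes the reduction.
\end{proof}

The reduction loses very little, as the following converse shows.

\begin{proposition}\label{prop:converse}
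Given a poset $P$ of width $w$, we can construct in polynomial time a binary constraint system with $e(P)$ solutions, together with a path decomposition whose bags have at most $w+1$ variables.
\end{proposition}

\begin{proof}
Partition $P$ into chains $C_1,\dots,C_w$. For $0\le t\le|P|$ and $i\in[w]$, introduce a variable $X_{t,i}$ whose values are pairs $(a,j)$ with $0\le a\le|C_i|$ and $j\in[w]$. It records that the first $t$ elements of a linear extension include the lowest $a$ elements of $C_i$ and no others from $C_i$, and that the $t$-th element lies in $C_j$. For $t=0$ the only value is $(0,1)$.

We require that $X_{t,i}$ and $X_{t,i'}$ have the same second entry, and that no included element of either chain lies above an excluded element of the other. For $t\ge1$ we require that the first entry of $X_{t,i}$ exceed that of $X_{t-1,i}$ by $1$ if the second entry of $X_{t,i}$ is $i$, and by $0$ otherwise. The solutions are the maximal chains of order ideals of $P$. In the lexicographic order of the variables, the windows of length $w+1$ form a path decomposition.
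\end{proof}

\subsection{Lower bounds}
We use the following known results.
\begin{enumerate}
\item[(H1)] Counting the perfect matchings of a bipartite graph is $\SP$-complete \cite{Val}.
\item[(H2)] Counting the $r$-cliques of a graph is $\#\W[1]$-complete with parameter $r$ \cite{FG}.
\item[(H3)] Unless ETH fails, there is no computable $f$ such that the existence of an $r$-clique in a graph on $n$ vertices can be decided in time $f(r)\,n^{o(r)}$ \cite{CHKX}.
\item[(H4)] List coloring, parameterized by the pathwidth of the graph, is $\mathsf{XNLP}$-complete, and hence $\W[t]$-hard for every $t$ \cite{BGNS}.
\end{enumerate}

\begin{theorem}\label{thm:width}
The problem $\LE$ on planar lattices is $\SP$-complete. Parameterized by the width $w$, it is $\#\W[1]$-hard and $\W[t]$-hard for every $t$. Unless ETH fails, it cannot be solved in time $f(w)\,n^{o(w)}$ for any computable function $f$.
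\end{theorem}

\begin{proof}
Membership in $\SP$ is clear. For hardness we apply Theorem~\ref{thm:reduction} three times.

The perfect matchings of a bipartite graph with sides of equal size are the solutions of a system in which each vertex on one side chooses a neighbor and any two choices differ. With a single bag, (H1) gives $\SP$-hardness.

The ordered $r$-cliques of a graph on $n_0\ge r$ vertices are the solutions of a system with $r$ variables, any two of which must be adjacent vertices. With a single bag, the reduction asks about at most $n_0^{C}$ planar lattices, each with at most $n_0^{C}$ elements and width at most $r+3$, where $C$ is an absolute constant. Now (H2) gives $\#\W[1]$-hardness, and (H3) gives the bound under ETH.

Finally, list coloring is a binary constraint system, and an optimal path decomposition can be found in fixed-parameter time \cite{BK}. So (H4) gives $\W[t]$-hardness.
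\end{proof}

\begin{remark}
The cover graph of $P(\Gamma(k,L),c)$ is a subgraph of a subdivided grid with $k+1$ wires, so it has maximum degree at most $4$ and treewidth at most $k+1$. Hence Theorem~\ref{thm:width} remains true when the parameter is the sum of the width, the dimension, and the treewidth of the cover graph.
\end{remark}

For a directed acyclic graph $H$ with one source and one sink, let $\mathcal F_H$ be the polytope of nonnegative flows of value $1$ from the source to the sink.

\begin{corollary}\label{cor:flow}
The lower bounds of Theorem~\ref{thm:width} hold for computing the normalized volume of $\mathcal F_H$ for planar graphs $H$, where $w$ is the length of a longest directed path in $H$.
\end{corollary}

\begin{proof}
Let $P=P(\Gamma(k,L),c)$, and let $H$ be the directed planar dual of its Hasse diagram, with the outer face split into a source and a sink. M\'esz\'aros, Morales, and Striker \cite{MMS} prove that $\mathcal F_H$ is integrally equivalent to the order polytope of $P$ with its least and greatest elements removed. The normalized volume of this polytope is $e(P)$ by \cite{Sta}.

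A path from the source to the sink crosses exactly the cover relations that leave some order ideal of $P$. An ideal contains an initial segment of each subdivided wire and of the subdivided spine. Every cover relation lies on one of these $k+2$ paths, and at most one on each path leaves the ideal. So every directed path of $H$ has at most $k+2$ edges.
\end{proof}

\section{Posets of bounded treedepth}\label{sec:depth}

The \emph{height} of a poset is the number of elements in a longest chain. The \emph{treedepth} of a graph is the least number of levels in a rooted forest on its vertex set in which every edge of the graph joins a vertex to one of its ancestors. In particular, if deleting $n$ vertices leaves a disjoint union of stars, then the treedepth is at most $n+2$. In this section we apply Theorem~\ref{thm:congruence} with a spanning tree that is shallow.

\begin{lemma}\label{lem:linear}
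Let $a\in\NN^h$ have sum $d$, and let $p>\max(h,d)$ be a prime. Let $\lambda_1,\dots,\lambda_d$ be linear forms over $\FF_p$ in $u_1,\dots,u_h$, each of the shape $u_j+m(u_j-u_i)$ with $i\ne j$. We can construct a poset $P$ with $p(h+d)+1$ elements and height at most five, whose cover graph has treedepth at most $h+3$, such that
\[
e(P)\equiv(-1)^{h+d}\,h!\,d!\;[u^a]\,\lambda_1\cdots\lambda_d\pmod p .
\]
\end{lemma}

\begin{proof}
Let $G$ have the vertices $0,1,\dots,h$ and one more vertex $v$ for each linear form. Its edges are $(0,i)$, $(0,v)$, and $(i,v)$ for all $i\in[h]$ and all such $v$, so $e(G)=h!\,d!$. Give $(0,i)$ the label $p-1-a_i$. If $v$ corresponds to $u_j+m(u_j-u_i)$ with $0\le m\le p-1$, give the edges $(j,v)$, $(i,v)$, and $(0,v)$ the labels $p-1-m$, $m$, and $1$. All other labels are $0$. The sum of the labels is $(p-1)h-d+pd=(p-1)(h+d)$.

Let $P=\widetilde P(G,c)$. It has height at most five, and deleting $0,\dots,h$ from its cover graph leaves a disjoint union of stars.

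We use the tree coordinates $u_i=t_i-t_0$ and, for each $v$ as above, $z_v=t_v-t_j$. The variable $z_v$ occurs only in the factors of $F_{G,c}$ that come from edges into $v$, and
\[
[z_v^{p-1}]\;z_v^{p-1-m}\,(z_v+u_j-u_i)^m\,(z_v+u_j)=u_j+m(u_j-u_i).
\]
The remaining factors are $u_i^{p-1-a_i}$. Hence $\langle F_{G,c}\rangle=[u^a]\,\lambda_1\cdots\lambda_d$, and Theorem~\ref{thm:congruence} gives the result.
\end{proof}

\begin{lemma}\label{lem:binary}
Let $Q_1,\dots,Q_s$ be homogeneous polynomials over $\FF_p$, each in two of the variables $u_1,\dots,u_h$. Let $d$ be the sum of their degrees, let $a\in\NN^h$ have sum $d$, and suppose that $p>\max(h,d+s)$. Then $[u^a]\,Q_1\cdots Q_s$ can be computed in time $2^sp^{O(1)}$ from the numbers of linear extensions of at most $2^sp$ posets as in Lemma~\ref{lem:linear}.
\end{lemma}

\begin{proof}
Let $Q$ be one of these polynomials, of degree $\delta$ in $u_i$ and $u_j$. Put $y=u_j-u_i$, $R=\prod_{m=1}^\delta(u_j+my)$, and $R_m=R/(u_j+my)$. Evaluating at $y=0$ and at $u_j=-my$ shows that $R,yR_1,\dots,yR_\delta$ are linearly independent, so they form a basis of the homogeneous polynomials of degree $\delta$ in $u_i$ and $u_j$. Write $Q=\gamma_0R+\sum_m\gamma_m\,yR_m$, and define
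\[
Q(\eta):=(1+\eta\gamma_0)\prod_{m=1}^\delta\big(u_j+(m+\eta\gamma_m)\,y\big)=R+\eta\,Q+O(\eta^2).
\]
It follows that $[u^a]\,Q_1\cdots Q_s$ is the coefficient of $\eta^s$ in
\[
[u^a]\prod_{n=1}^s\big(Q_n(\eta)-Q_n(0)\big).
\]
This polynomial in $\eta$ has degree at most $d+s<p$, so it can be interpolated from its values on $\FF_p$. After expanding the product, each value is a known linear combination of $2^s$ coefficients of the kind in Lemma~\ref{lem:linear}. These can be recovered because $h!\,d!$ is invertible modulo $p$.
\end{proof}

\begin{theorem}\label{thm:depth}
Parameterized by the treedepth of the cover graph, $\LE$ is $\#\W[1]$-hard on posets of height at most five.
\end{theorem}

\begin{proof}
By (H2), it suffices to count the solutions of a binary constraint system with $r\ge2$ variables in which every pair is constrained, with $r$ as the parameter. Let $\sigma$ and $B$ be as in Section~\ref{sec:width}. We use an indeterminate $u_X$ for each variable, an indeterminate $u_{XY}=u_{YX}$ for each unordered pair, and one more indeterminate $u_*$. Thus $h=r+\binom r2+1$. Let $\Phi$ be the product of the following $s=r+3\binom r2$ polynomials:
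\begin{align*}
&\sum_{v\in A_X}u_X^{(r-1)(B-\sigma(v))}\,u_*^{(r-1)\sigma(v)}&&\text{for each variable }X,\\
&\sum_{v\in A_X}u_X^{\sigma(v)}\,u_{XY}^{B-\sigma(v)}&&\text{for each ordered pair }(X,Y),\ X\ne Y,\\
&\sum_{(v,v')\in R_{XY}}u_{XY}^{\sigma(v)+\sigma(v')}\,u_*^{2B-\sigma(v)-\sigma(v')}&&\text{for each unordered pair }\{X,Y\}.
\end{align*}
Its degree is $d=3r(r-1)B$. Consider the monomial $u^a$ of degree $d$ in which each $u_X$ has exponent $(r-1)B$, each $u_{XY}$ has exponent $2B$, and $u_*$ has exponent $r(r-1)B$.

Choose one term from each factor, and call the values chosen in the first two families $v_X$ and $v_{X,Y}$. The exponent of $u_X$ is correct exactly when $\sum_{Y\ne X}\sigma(v_{X,Y})=(r-1)\sigma(v_X)$. By (S2), this means that $v_{X,Y}=v_X$ for every $Y$. By (S1), the exponent of $u_{XY}$ is correct exactly when the pair chosen from $R_{XY}$ is $(v_{X,Y},v_{Y,X})$. When all these exponents are correct, so is that of $u_*$, by homogeneity. Hence $[u^a]\,\Phi$ is the number of solutions.

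Lemma~\ref{lem:binary} gives this number modulo any prime $p>\max(h,d+s)$, and we recover it by the Chinese remainder theorem as in the proof of Theorem~\ref{thm:reduction}. The total time is $2^{O(r^2)}q^{O(1)}$. Every poset used has height at most five and a cover graph of treedepth at most $h+3=O(r^2)$.
\end{proof}

\section{Open questions and further work}\label{sec:further}

\subsection{The constant in the exponent}
Theorem~\ref{thm:reduction} changes the parameter only by an additive constant, but it enlarges the input by a polynomial of fairly high degree. For this reason it does not determine the best constant in the exponent.

\begin{question}
Is there an $\varepsilon>0$ such that $\LE$ can be solved in time $f(w)\,n^{(1-\varepsilon)w+O(1)}$?
\end{question}

\subsection{Vertex cover}
The cover graphs in Section~\ref{sec:depth} contain many disjoint stars, so they do not have small vertex covers. Our method does not decide the remaining question from \cite{EGKO} of whether $\LE$ is fixed-parameter tractable in the vertex cover number of the cover graph.

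\subsection{Consecutive coordinate polytopes}
The consecutive coordinate polytopes are the flow polytopes of non-nested spinal graphs, and their volumes count total cyclic orders \cite{GHMY}. Corollary~\ref{cor:flow} does not apply to this family.

\begin{question}
Is it $\SP$-hard to compute the normalized volume of a consecutive coordinate polytope?
\end{question}

\end{document}
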